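\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sA}{\mathscr{A}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sing}{Sing}

\title{Singular symplectic varieties of $K3^{[n]}$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garbagnati, Penegini and Perego determined which contractions of K3 surfaces are irreducible symplectic, and which have simply connected smooth locus. We solve both problems for the contractions of manifolds of $K3^{[n]}$-type, for every $n\geq 2$. The smooth locus is simply connected exactly when the exceptional divisors span a primitive lattice. For $n\geq 3$ the only projective contractions that are not irreducible are the symmetric products of surfaces. In the irreducible case the fundamental group of the smooth locus is finite and nilpotent. It is abelian for $n\geq 4$, and this bound is optimal. As an application, we treat the Hilbert schemes of any number of points on all projective primitive symplectic surfaces.
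\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Irreducible symplectic manifolds have several singular analogues. One is suited to moduli theory, another appears in the decomposition theorem of \cite{HP} and \cite{BGL}, and the difference between them lies in the quasi-\'etale covers.

\begin{defn}
Let $X$ be a normal compact K\"ahler space with rational Gorenstein singularities, and with a holomorphic symplectic form $\sigma$ on its smooth locus $X^s$. We say that $X$ is
\begin{enumerate}
\item \textbf{primitive symplectic} if $h^1(X,\mathcal O_X)=0$ and $H^0(X^s,\Omega^2)=\C\sigma$;
\item \textbf{irreducible symplectic} if the pull-back of $\sigma$ generates the algebra of reflexive forms of every connected finite quasi-\'etale cover of $X$;
\item \textbf{simple} if it is primitive symplectic and $X^s$ is simply connected.
\end{enumerate}
\end{defn}

The word ``simple'' is used in \cite{GPP} for surfaces, which are always orbifolds. We do not require quotient singularities in higher dimension. In dimension two the three classes are described by the following result.

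\begin{thm}[{\cite[Theorem 1.8 and Section 4]{GPP}}]\label{thm:gpp}
The primitive symplectic surfaces are the contractions of ADE configurations $B$ on K3 surfaces. Such a contraction is irreducible unless $B$ is one of ten configurations coming from quotients of tori. An irreducible one is simple if and only if $B$ spans a primitive sublattice and contains none of four configurations, attached to the groups $\mathfrak A_5$, $\mathfrak A_6$, $L_2(7)$ and $M_{20}$.
\end{thm}

Our purpose is to extend this theorem from K3 surfaces to the whole $K3^{[n]}$ series. A \textbf{contraction} of an irreducible symplectic manifold $M$ is a bimeromorphic morphism $f:M\to X$ onto a normal compact K\"ahler space. The space $X$ is always primitive symplectic. We let $E_1,\ldots,E_r$ be the prime exceptional divisors of $f$, $B\subset H^2(M,\Z)$ the lattice they span, and $\overline B$ its saturation. An \textbf{even set} is a non-empty set of divisors $E_j$ whose sum is divisible by $2$ in $H^2(M,\Z)$.

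\begin{thm}\label{thm:main}
Let $f:M\to X$ be a contraction of a manifold of $K3^{[n]}$-type, $n\geq 2$.
\begin{enumerate}
\item The variety $X$ is irreducible symplectic if and only if there is no even set with one element and, when $n=2$, no even set with $16$ elements. If $X$ is projective and there is an even set with one element, then $X$ is the $n$-th symmetric product of a primitive symplectic surface.
\item The variety $X$ is simple if and only if $B$ is primitive in $H^2(M,\Z)$.
\item If $X$ is irreducible symplectic, then $\pi_1(X^s)$ is a finite nilpotent group whose abelianization is dual to $\overline B/B$. It is abelian if $n\geq 4$, and also if $n=3$ and all the $E_j$ have square $-2$.
\item For $n=2$ and for $n=3$ there are examples in which $X$ is irreducible symplectic and $\pi_1(X^s)$ is not abelian.
\end{enumerate}
\end{thm}

Thus the four exceptional groups of Theorem \ref{thm:gpp} have no counterpart for $n\geq2$. Of the ten torus configurations only that of Kummer surfaces leaves a trace, and only for $n=2$.

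The first application concerns the reduced Hilbert scheme of a projective primitive symplectic surface $\Sigma$. It is primitive symplectic by \cite[Theorem 1.11]{GPP}; see also \cite{CY}. Its irreducibility was proved for $n=2$, in \cite{GPP} when $\Sigma$ is simple and by Li Bassi and Papallo \cite{LBP} when $\Sigma$ is irreducible. We remove the restrictions on both $n$ and $\Sigma$.

\begin{thm}\label{thm:hilb}
Let $\Sigma$ be a projective primitive symplectic surface and $n\geq 2$. Then $\pi_1(Hilb^n(\Sigma)^s)\simeq H_1(\Sigma^s,\Z)$. The variety $Hilb^n(\Sigma)$ fails to be irreducible symplectic if and only if $n=2$ and $\Sigma=A/\pm1$ for an abelian surface $A$.
\end{thm}

Theorem \ref{thm:main} applies equally to the normalized moduli spaces of sheaves on $\Sigma$ which Papallo \cite{Pap} has shown to be contractions of manifolds of $K3^{[n]}$-type. In dimension at least six they are irreducible symplectic unless they are symmetric products.

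Finiteness of $\pi_1(X^s)$ for a variety already known to be irreducible symplectic is a recent theorem of Fu, Guo, Song and Wang \cite{FGSW}. We do not use it, since we deduce irreducibility from the structure of the group. Particular contractions with non-trivial covers were found by Fujiki \cite{Fuj} and by Donten-Bury and Wi\'sniewski \cite{DW} for $n=2$, and are studied by Floccari and Fu \cite{FF} for $n=3$. We make no claim about the other deformation types.

The proof rests on Nori's weak Lefschetz theorem \cite{Nor} and on the wall-crossing theory of Bayer and Macr\`i \cite{BM}. After the preliminaries of Section \ref{sec:contr}, we show in Section \ref{sec:nori} that an exceptional divisor with few nodes has an almost central meridian. The nodes are found in Section \ref{sec:sing}. Points (1)--(3) of Theorem \ref{thm:main} are proved in Section \ref{sec:covers}, point (4) in Section \ref{sec:ex}, and Theorem \ref{thm:hilb} in Section \ref{sec:hilb}.

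\section{Contractions and their exceptional divisors}\label{sec:contr}

From now on $f:M\to X$ is as in Theorem \ref{thm:main}, and $m=n-1$. We write $(x,y)$ for the Beauville--Bogomolov and Mukai pairings, and $q(x)=(x,x)$.

\subsection{Meridians and deformations}

For $I\subset\{1,\ldots,r\}$ put $E_I=\bigcup_{j\in I}E_j$ and $G_I=\pi_1(M\setminus E_I)$, and let $B_I$ be the span of these divisors. For $j\in I$ let $\gamma_j\in G_I$ be a meridian of $E_j$. Let $D_j\subset G_I$ be the image of the fundamental group of a punctured tubular neighbourhood of $E_j\setminus\Sing(E_I)$; it centralizes $\gamma_j$. These data do not change when $M$ is replaced by a birational model.

The group $G_I$ is normally generated by the meridians, and $G_{I\setminus\{i\}}$ is its quotient by the normal closure of $\gamma_i$. The quotient map sends $D_j$ onto $D_j$. As $f$ is crepant, $G:=\pi_1(X^s)$ equals $G_{\{1,\ldots,r\}}$. The exact sequence $H_2(M,\Z)\to\Z^r\to H_1(X^s,\Z)\to0$ gives
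\begin{equation}\label{eq:H1}
G/[G,G]\simeq\Hom(\overline B/B,\Q/\Z).
\end{equation}

By \cite{Kal}, $f$ is semismall. Outside a subset of codimension at least $4$ in $X$, it is locally the product of a manifold and the minimal resolution of an ADE singularity. Hence $f(E_j)$ has codimension $2$ and $\gamma_j$ has finite order.

Let $N\subset H^2(M,\Q)$ be spanned by the duals of the contracted curves. It is negative definite, it contains $B$, and $N^\perp=f^*H^2(X,\Q)$. Along the small deformations of $M$ for which $N$ stays of type $(1,1)$, the morphism $f$ deforms to a family of contractions. This family is locally trivial over $X$, and topologically trivial (\cite[Section 4]{BL}, \cite[Section 2]{BGL}, \cite{AV}). Such deformations preserve $G_I$, $\gamma_j$ and $D_j$. They also preserve irreducibility: a quasi-\'etale cover deforms locally trivially, and the Hodge numbers of a simultaneous resolution are constant.

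Following Markman \cite[Section 9]{Mar1}, write $H^2(M,\Z)=v^\perp$ in the Mukai lattice $\widetilde\Lambda$, with $v$ primitive of type $(1,1)$ and $q(v)=2m$.

\begin{lem}\label{lem:red}
To prove Theorem \ref{thm:main}, apart from the assertion on symmetric products, we may assume that $X$ is projective, that $\widetilde\Lambda$ is the Mukai lattice of a twisted K3 surface $(S,\alpha)$, and that $M$ is birational to a moduli space of stable objects of class $v$ on it.
\end{lem}

\proof The theorem is trivial if $N=0$. Otherwise add a vector of $N_{\mathbb R}$ to the pull-back $\kappa$ of a K\"ahler class of $X$, so as to obtain an isotropic vector. Approximate it by a rational isotropic vector $e$. The projection of $e$ to $N^\perp$ is close to $\kappa$, so a small deformation makes $e$ algebraic and $X$ projective. An algebraic isotropic vector identifies $\widetilde\Lambda$ with the Mukai lattice of a twisted K3 surface \cite[Section 2]{Huy2}. We conclude by the Torelli theorem \cite[Corollary 9.9]{Mar1}. \endproof

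We make this assumption until the end of Section \ref{sec:covers}.

\subsection{The root system of a contraction}

Consider the following classes in $NS(M)$, where $w$ denotes a primitive algebraic isotropic vector of $\widetilde\Lambda$:
\begin{itemize}
\item \emph{Hilbert--Chow classes} $\pm(v-2mw)$, with $(v,w)=1$;
\item \emph{Uhlenbeck classes} $\pm(v-mw)$, with $(v,w)=2$ and $n\geq3$;
\item \emph{roots}, that is, classes of square $-2$ which are not Hilbert--Chow.
\end{itemize}
All of them are primitive. The reflections in them are monodromy operators and preserve each of the three sets. The movable cone is a chamber of the group they generate. The class of a prime exceptional divisor is a root, an Uhlenbeck class, or twice a Hilbert--Chow class. For these facts see \cite[Theorem 12.3]{BM} and \cite[Sections 6 and 9.2]{Mar1}. In particular, the even sets with one element are the Hilbert--Chow divisors.

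\begin{prop}\label{prop:HC}
If $X$ is projective and some $E_j$ is a Hilbert--Chow divisor, then $X\simeq Sym^n(\Sigma)$ for a primitive symplectic surface $\Sigma$. In particular $X$ is not irreducible.
\end{prop}

\proof The vector $w$ is algebraic and isotropic, so no deformation is needed to apply \cite[Theorem 5.7 and Section 8]{BM}. It gives a birational map from $M$ to $Hilb^n(S')$, for a K3 surface $S'$, taking $E_j$ to the divisor of non-reduced subschemes. The pull-back of an ample class of $X$ is movable and orthogonal to $E_j$. It is therefore induced by a nef and big class on $S'$, which defines a contraction $S'\to\Sigma$. Both $X$ and $Sym^n(\Sigma)$ are the ample model of this pull-back. The quasi-\'etale cover $\Sigma^n$ has $n$ independent reflexive $2$-forms. \endproof

\emph{In the rest of this section and in Section \ref{sec:sing} we assume that no $E_j$ is a Hilbert--Chow divisor.}

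Given $I$, choose a general rational class $h\in B_I^\perp$ close to the pull-back of an ample class of $X$, with $(h,E_j)>0$ for $j\notin I$. It is movable, and on any birational model where it is nef it defines a contraction with exceptional divisor $E_I$ and $N=B_I\otimes\Q$. Let $(b_i)_{i\in I}$ be the basis of $B_I\otimes\Q$ dual to $(E_i)$, and put $\theta_i=(b_i,\cdot)$. The \emph{diagram} of $I$ joins $i\neq j$ when $(E_i,E_j)\neq0$.

\begin{lem}\label{lem:roots}
\begin{enumerate}
\item No Hilbert--Chow class is orthogonal to $h$. The roots and Uhlenbeck classes orthogonal to $h$ form a finite root system with basis $(E_j)_{j\in I}$.
\item At most one $E_j$ is an Uhlenbeck class.
\item A connected component of the diagram with at least two vertices either has a leaf which is a root and is joined to a root, or consists of a root $s$ and an Uhlenbeck class $\delta$ with $(s,\delta)=m\in\{2,3\}$.
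\item If $E_i$ is a root, then $\theta_i$ is integral on the roots in $h^\perp$, and on the algebraic isotropic vectors $w\in h^\perp$ with $(v,w)=2$.
\end{enumerate}
\end{lem}

\proof (1) The stabilizer of $h$ in the reflection group is generated by the reflections in the $E_j$, $j\in I$. Each of its reflections is conjugate to one of these.

(2) Let $\pm(v-mw)$ and $\pm(v-mw')$ be two of them. Their product is $\pm(m^2(w,w')-2m)$, so negative definiteness gives $0<m(w,w')<4$ and $(w,w')=1$. Then $w-w'$ is a root with coefficients $\pm1/m$, contradicting (1).

(3) The product of a root and an Uhlenbeck class is a multiple of $m$, and its square is less than $4m$. The assertion follows from (2) and the list of Dynkin diagrams.

(4) For roots this follows from (1). If $n=2$, then $v-w$ is a root. If $n\geq3$, then $w$ is primitive by (1), and $v-mw$ is obtained from the Uhlenbeck divisor by reflections in the $E_j$. Each reflection changes the coefficient of $E_i$ by a multiple of $m$. \endproof

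\begin{prop}\label{prop:uhl}
If $I$ consists of a single Uhlenbeck divisor $\delta$, then $G_I$ is trivial.
\end{prop}

\proof The lattice $\delta^\perp\subset H^2(M,\Z)$ is the orthogonal complement of a non-degenerate lattice of rank two in $\widetilde\Lambda$. It therefore contains a hyperbolic plane, with standard basis $e,e'$. The orbit of $\mathbb Re$ under the arithmetic group $O(\delta^\perp)$ is dense in the set of real isotropic lines; the use of this density is as in \cite{KV}. After changing the plane and making a small very general deformation, we may thus assume that $NS(M)=\Z\delta\oplus\Z e$ and that $H^{2,0}\oplus H^{0,2}$ contains no non-zero rational class.

Every curve has degree zero on $e$, so $\pm e$ is nef by the description of the K\"ahler cone in \cite{Huy1}. Choose the sign accordingly. By \cite[Theorem 1.3]{Mar2} there is a Lagrangian fibration $\pi:M\to\PP^n$ with $\pi^*\mathcal O(1)=e$. The divisor $\delta$ is vertical, because $(\delta,e)=0$.

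Let $D\subset\PP^n$ be a prime divisor of degree $d$. Write $\pi^*D=kR+l\delta$, where $k$ is the greatest common divisor of the multiplicities of the components other than $\delta$. As $\Z\delta\oplus\Z e$ is primitive, $k$ divides $d$ and $l$. Then $\pi^*D/k$ belongs to $|\pi^*\mathcal O(d/k)|$, so it is a pull-back, and $k=1$.

The image in $G_I$ of the fundamental group of a general fibre is abelian and normal. The quotient is normally generated by meridians of divisors $D\subset\PP^n$, and these are trivial since $k=1$. So $G_I$ is abelian, and it is trivial by \eqref{eq:H1}. \endproof

\section{A Lefschetz theorem for exceptional divisors}\label{sec:nori}

Exceptional divisors have negative square, but after a deformation they cut curves of positive self-intersection on suitable surfaces. This lets us use the following two results of Nori (\cite{Nor}, Weak Lefschetz Theorem and Proposition 3.27).

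Let $C$ be an irreducible nodal curve with $\nu$ nodes on a smooth projective surface $P$, with $C^2>2\nu$. Let $R$ be a curve meeting $C$ transversally. Then the kernel of $\pi_1(P\setminus(C\cup R))\to\pi_1(P\setminus R)$ is abelian. Moreover, take a tubular neighbourhood of the normalization of $C$ and remove the preimage of $C\cup R$. The image of its fundamental group in $\pi_1(P\setminus(C\cup R))$ has index at most $C^2/(C^2-2\nu)$.

\begin{prop}\label{prop:nori}
Let $i\in I$ and $b=b_i$. Suppose that $h+\varepsilon b$ is nef on $M$ for small $\varepsilon\geq0$, and let $f$ be the contraction defined by $h$. Suppose that every irreducible $Z\subset E_i\cap\Sing(E_I)$ of dimension $2n-2$ is of one of the following types:
\begin{enumerate}
\item[(a)] $\int_Z(h+\varepsilon b)^{2n-2}=0$ for small $\varepsilon>0$;
\item[(b)] at a general point of $Z$, the divisor $E_I$ consists of two smooth transversal branches, exactly one of which lies in $E_i$;
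\item[(c)] the same holds with both branches in $E_i$, and $\dim f(Z)=2n-4$.
\end{enumerate}
With the convention $(-1)!!=1$, put
$$\rho=\frac1{(2n-5)!!\,q(h)^{n-2}}\sum_{Z\text{ of type }(c)}\int_Zh^{2n-4}b^2.$$
If $\rho<1$, then the normal closure of $\gamma_i$ in $G_I$ is abelian, and $[G_I:D_i]\leq1/(1-\rho)$.
\end{prop}

\proof \textbf{Step 1: intersection numbers.} Let $Z$ be of type (a) or (c). By the local structure of $f$ in codimension $2$, we have $\dim f(Z)\leq2n-4$ in both cases. Recall that $x^{n+1}=0$ whenever $q(x)=0$ \cite{Bog}. Hence $\int_Zx^{2n-2}=q(x)^{n-2}Q_Z(x)$ for a quadratic form $Q_Z$ on $H^2(M,\C)$.

For $y\in N^\perp$, the polynomial $\int_Z(y+tb)^{2n-2}$ is divisible by $t^2$, so $Q_Z(y+tb)=t^2Q_Z(b)$. Taking $y=h$ we find
$$Q_Z(b)=\binom{2n-2}{2}q(h)^{2-n}\int_Zh^{2n-4}b^2,$$
and $Q_Z(b)=0$ in type (a). Thus for every $\omega=y+b$ with $y\in N^\perp$, the subvarieties of type (a) have $\omega$-degree zero, and
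\begin{equation}\label{eq:nodes}
2\sum_{Z\text{ of type (c)}}\int_Z\omega^{2n-2}=(2n-3)!!\,q(\omega)^{n-2}(2n-2)\rho.
\end{equation}
The Fujiki relation $\int_Mx^{2n}=(2n-1)!!\,q(x)^n$ and the equality $(E_i,\omega)=1$ give
\begin{equation}\label{eq:self}
\int_ME_i^2\omega^{2n-2}=(2n-3)!!\,q(\omega)^{n-2}\big(2n-2+q(E_i)q(\omega)\big).
\end{equation}

\textbf{Step 2: a nef class of small square.} Fix a small $\tau>0$, and rescale $h$ so that $q(h+b)=\tau$. Fix $c\in N$ with $h+c$ ample. Choose a rational $y\in N^\perp$ close to $h$ whose primitive integral multiple $y_0$ has very large square. There is a small deformation $f':M'\to X'$ of $f$ with $NS(M')_\Q=N\oplus\Q y$ and with $y+c$ ample. We claim that $\omega=y+b$ is nef on $M'$.

Inside the positive cone, the nef cone is cut out by curve classes $z\in H_2(M',\Z)$ with $q(z)\geq-C_n$, for a constant $C_n$ depending only on $n$ \cite{BHT}. If $z\in N$, the curve is contracted by $f'$, and $(\omega,z)=(b,z)\geq0$ by local triviality. Otherwise write $z=z_1+z_2$ with $0\neq z_1\in\Q y$ and $z_2\in N$. The denominators of $z_1$ are bounded in terms of $N$, so $q(z_1)$ tends to infinity with $q(y_0)$. For $c'$ on the segment $[c,b]$ we have
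$$(z_1,y)^2=q(z_1)q(y),\qquad(z_2,c')^2\leq(q(z_1)+C_n)|q(c')|,$$
and $q(y)-|q(c')|$ is bounded below by a positive constant. Hence $(z,y+c')$ does not vanish on the segment, and $(z,\omega)>0$. This proves the claim.

\textbf{Step 3: cutting down to a surface.} A multiple of $\omega$ is base point free and big. Let $P\subset M'$ be the intersection of $2n-2$ general members of this system. It is a smooth connected surface, and $\pi_1(P\setminus E_I)\to G_I$ is surjective \cite[Theorem 1.1]{FL}. The curve $C=P\cap E_i$ is irreducible, since $\omega$ is big on $E_i$.

By Step 1, $P$ misses the subvarieties of type (a). So $C$ is nodal and meets $R=P\cap E_{I\setminus\{i\}}$ transversally. By \eqref{eq:nodes} and \eqref{eq:self}, $C^2>0$ for small $\tau$, and $2\nu/C^2$ tends to $\rho$ as $\tau\to0$. The subgroup in Nori's second statement maps into $D_i$, so both assertions follow. \endproof

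\section{Singularities of the exceptional divisors}\label{sec:sing}

Here we check the hypotheses of Proposition \ref{prop:nori}. Fix $I$ and $i\in I$ such that $s=E_i$ is a root, and write $b=b_i$, $\theta=\theta_i$.

\subsection{The modular description}

Let $c=\sum_{j\in I}b_j$ and $\xi=v+\varepsilon_0c$, with $\varepsilon_0>0$ small. We use Bridgeland stability conditions on $(S,\alpha)$ with central charge $-(\xi,\cdot)+\sqrt{-1}(\eta,\cdot)$. Replacing $\alpha$ by $\alpha^{-1}$ if necessary gives the required orientation. Choose $\sigma_0$ with $\eta=h$, and nearby conditions $\sigma_1$ with $\eta=h+\varepsilon b$ and $\sigma_+$ with $\eta=h+\varepsilon b+\varepsilon'c'$. Here $0<\varepsilon'\ll\varepsilon\ll1$ and $c'$ is a general class near $c$.

By \cite[Theorems 1.1, 1.2 and 10.2]{BM}, $M_{\sigma_+}(v)$ is a birational model of $M$ on which $h$ and $h+\varepsilon b$ are nef. We replace $M$ by it. The contractions $f$ and $g$ defined by these two classes contract exactly the curves of objects that are S-equivalent for $\sigma_0$ and $\sigma_1$, respectively.

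Near a polystable object, the moduli spaces are analytically isomorphic to quiver varieties of its $\Ext$-quiver, and a small change of stability is a variation of GIT quotient. See \cite{AS}, and \cite{Dav}, \cite{HL} for a generality that includes twisted surfaces. These quiver varieties are normal \cite{CB}. When stable objects are dense, the strictly polystable ones are singular points \cite{LB}.

Let $\sA$ be the category of $\sigma_0$-semistable objects of phase $1$. It is abelian of finite length, and it does not depend on $i$. Subobjects, simple objects and factors are taken in $\sA$. An object of class $v$ is $\sigma_1$-stable if and only if $\theta>0$ on its non-zero proper subobjects. Non-isomorphic simple objects have classes with non-negative product.

Call a class \emph{effective} if it is the class of a non-zero object of $\sA$. The effective classes are the non-empty sums of algebraic classes $u\in h^\perp$ with $q(u)\geq-2$ and $(\xi,u)>0$. The algebraic part of $h^\perp$ is hyperbolic and $\xi$ is close to $v$, so $(v,u)\geq0$ for these classes, with equality only for positive roots. Consequently $\theta\geq0$ on effective roots, and $s$ is the class of a simple spherical object $\cS$.

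\begin{lem}\label{lem:two}
If $u$ and $v-u$ are effective, then $(u,v-u)\geq2$. If equality holds, one of the two classes is a root, or is isotropic and has product $2$ with $v$. In particular $\theta(u)\in\Z$ in that case.
\end{lem}

\proof If $q(u)<0$, then $(u,v-u)=(u,v)-q(u)\geq2$, with equality only for a root. The same applies to $v-u$. Otherwise both classes lie in the closed positive cone, and their product is positive. Suppose it is at most $2$. By the Hodge index inequality, either one class is isotropic or $u=v-u$. The second case is excluded because $v$ is primitive. We conclude by Lemma \ref{lem:roots}(1) and (4). \endproof

Let $\cF\in M$ be non-simple. Let $u_j$ be the classes of its pairwise non-isomorphic simple factors, and $k_j$ their multiplicities. Polystable objects of this type depend on $p=\sum(q(u_j)+2)$ parameters. From $q(v)=\sum k_j(v,u_j)$ we get
\begin{equation}\label{eq:defect}
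2n-2-p=\sum_jd_j,\qquad d_j=(k_j-1)(v,u_j)+(u_j,v-u_j)-2\geq0.
\end{equation}
As $f$ is birational, the general $\cF\in M$ is therefore simple.

For every $\cF\in M$ we have $\chi(\cS,\cF)=0$, and $\Hom(\cF,\cS)=0$ by stability. So the locus where $\Hom(\cS,\cF)\neq0$ is a determinantal divisor, whose class is a non-zero multiple of $s$. Since $E_i$ is exceptional, this divisor has support $E_i$.

\subsection{Singularities in codimension two}

\begin{defn}
A \textbf{special decomposition} is an expression $v=2a+\sum u_l$ in classes of simple objects, with
$$q(a)=-2,\qquad(a,v)=1,\qquad(u_l,v-u_l)=2,\qquad\sum(q(u_l)+2)=2n-4.$$
\end{defn}

\begin{prop}\label{prop:sing}
Let $Z\subset E_i\cap\Sing(E_I)$ be irreducible of dimension $2n-2$, and not of type (a) or (b). Then $Z$ lies in no other $E_j$, $\dim f(Z)=2n-4$, and a general $\cF\in Z$ is $\sigma_1$-stable. The factors of $\cF$ form a special decomposition with $\theta(a)\notin\Z$, and the non-spherical ones are pairwise non-isomorphic.
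\end{prop}

\proof The morphism $g$ is generically finite on $Z$, and its exceptional divisors are the $E_j$ with $j\neq i$. If $Z$ lies in one of them, then $g(Z)=g(E_j)$, so $f(Z)=f(E_j)$. The local structure of $f$ then shows that $Z$ is of type (b). Hence $Z$ lies in none of them, and $Z\subset\Sing(E_i)$. If $g(Z)$ consisted of singular points, its general point would be transversally ADE, and $Z$ would lie in a $g$-exceptional divisor. So a general $\cF\in Z$ is $\sigma_1$-stable.

Put $k=\dim\Hom(\cS,\cF)$, $\cF'=\cF/\cS^{\oplus k}$ and $t=\dim\End(\cF')$. As $\cS$ is rigid, $\Hom(\cS,\cF')=0$. Near $\cF$, the determinantal divisor is given by a $k\times k$ matrix of functions vanishing on $Z$. The differential of this matrix is the restriction map
$$\mu:\Ext^1(\cF,\cF)\longrightarrow\Ext^1(\cS^{\oplus k},\cF).$$
Its rank is at most $2$, and it is zero if $k=1$ because $E_i$ is singular at $\cF$. The Serre dual of $\mu$ has kernel $\Hom(\cF,\cF')/\C=\End(\cF')/\C$, so the rank is $k^2+1-t$. Hence $t\geq k^2-1$ and $t>k$.

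\textbf{Step 1: $\End(\cF')$ contains a non-zero nilpotent.} Suppose not. Then $\cF'=\cI_1\oplus\cdots\oplus\cI_t$, with $\End(\cI_l)=\C$. Let $e_l$ be the class of $\cI_l$. As $\cF$ is indecomposable, $(e_l,s)=\dim\Ext^1(\cI_l,\cS)\geq1$. These numbers add up to $2k$, so $t\leq2k$, and therefore $k\leq2$.

The $t$ numbers $\theta(e_l)$ are negative with sum $-k$, so at least two of them are not integers. Lemma \ref{lem:two} applied to $e_l+s$ gives $q(e_l)\leq(e_l,v)-2(e_l,s)$, with strict inequality when $\theta(e_l)\notin\Z$. Thus $\sum q(e_l)\leq2n-4-4k$.

Each $\cI_l$ depends on at most $q(e_l)+2$ parameters. Given $\cF'$, the object $\cF$ is determined by a $k$-dimensional subspace of $\Ext^1(\cF',\cS)\simeq\C^{2k}$. The torus $\mathrm{Aut}(\cF')/\C^*$ acts freely on the subspaces that occur, because $\End(\cF)=\C$. We get the contradiction
$$\dim Z\leq(2n-4-4k+2t)+k^2-(t-1)\leq2n-3+k^2-2k\leq2n-3.$$

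\textbf{Step 2: the factors of $\cF$.} Take $0\neq\varphi\in\End(\cF')$ with $\varphi^2=0$. Its image is a quotient of $\cF$, so it has a simple factor whose class $a$ satisfies $\theta(a)<0$. Then $a$ is not a root, so $(a,v)\geq1$. As $\mathrm{im}\,\varphi\subset\ker\varphi$, this factor has multiplicity at least $2$ in $\cF$.

If $(a,v)=1$, Lemma \ref{lem:two} forces $q(a)=-2$ and $(a,v-a)=3$. So in all cases this factor contributes at least $2$ to \eqref{eq:defect}. On the other hand, semismallness gives $p\geq\dim f(Z)\geq2n-4$. Equality must hold throughout. The multiplicity is exactly $2$, and every other factor has $d_j=0$, hence $\theta(u_j)\in\Z$. If $(a,v)\geq2$, then also $(a,v-a)=2$ and $\theta(a)\in\Z$. It only remains to exclude $\theta(a)\in\Z$.

\textbf{Step 3: $\theta$ is not integral on all the factors.} There is an embedding $\cS\subset\cF$ for which $\Ext^1(\cF,\cF)\to\Ext^1(\cS,\cF)$ is not surjective. This is clear if $k=1$. If $k\geq2$, the image of $\mu$ is spanned by two square matrices. Some non-trivial combination of them is singular, and we take a vector in its kernel.

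By duality, $\dim\Hom(\cF,\cF/\cS)\geq2$. Let $\pi$ be the projection, and let $\psi$ be a morphism not proportional to it. A simple quotient $\mathcal T$ of $\cF/\cS$ is not isomorphic to $\cS$, so $\pi^*:\Hom(\cF/\cS,\mathcal T)\to\Hom(\cF,\mathcal T)$ is bijective. If $\lambda$ is an eigenvalue of $(\pi^*)^{-1}\psi^*$, then $\psi-\lambda\pi$ is neither zero nor surjective. Its image $\cI$ is a proper quotient of $\cF$, and $\pi^{-1}(\cI)$ is a proper subobject. Stability gives $\theta(\cI)<0<\theta(\cI)+1$, so $\theta(\cI)\notin\Z$. \endproof

\begin{cor}\label{cor:good}
Every connected component of the diagram of $I$ with at least two vertices contains a root $E_i$ such that $D_i=G_I$.
\end{cor}

\proof By Propositions \ref{prop:nori} and \ref{prop:sing}, it suffices to find $i$ with $\theta_i(a)\in\Z$ for every special decomposition. By Lemma \ref{lem:two}, $a\in\Q v+B_I\otimes\Q$, and $2\theta_j(a)\in\Z$ whenever $E_j$ is a root. We go through the cases of Lemma \ref{lem:roots}(3).

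If a leaf $E_j$ is joined to $E_i$ and both are roots, then $\theta_i(a)=(a,E_j)+2\theta_j(a)\in\Z$. If the component is $\{s,\delta\}$ and $m=3$, then $\theta(a)=-2(a,s)-(a,\delta)\in\Z$.

Finally, let the component be $\{s,\delta\}$ with $m=2$. The roots in $h^\perp$ have even product with $s$. The Uhlenbeck classes are $\pm\delta$ and $\pm(\delta+2s)$, and they have product $\pm2$ with $s$. In a special decomposition exactly one $u_l$ is not a root. It is isotropic, and $v-2u_l$ is an Uhlenbeck class, so $(u_l,s)$ is odd. This contradicts $(v,s)=0$, so there is no special decomposition at all. \endproof

\subsection{Orthogonal configurations}\label{sub:orth}

Assume now that the $E_j$, $j\in I$, are pairwise orthogonal. The only effective roots are then the roots among the $E_j$. If there is an Uhlenbeck divisor, write it as $\pm(v-mw)$. For $n\geq3$, the isotropic classes in $h^\perp$ having product $2$ with $v$ are $w$ and, if $m=2$, also $v-w$. There are none if there is no Uhlenbeck divisor.

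In a special decomposition, the equation $(v,E_j)=0$ shows that a root $E_j$ occurs $(a,E_j)$ times. If it occurs, Lemma \ref{lem:two} applied to $a+E_j$ gives $5-2(a,E_j)\geq2$, so it occurs once. The decomposition therefore reads
\begin{equation}\label{eq:special}
v=2a+\sum_{j\in J}E_j+u.
\end{equation}
Here $u=0$ if $n=2$. If $n\geq3$ there must be an Uhlenbeck divisor, and $u$ is either a single term $v-w$ (\emph{first kind}) or a sum of $n-2$ terms $w$ (\emph{second kind}).

The terms $u_l$ are pairwise orthogonal, so $(u_l,v-u_l)=2$ gives $(a,u_l)=1$. Then $(a,v)=1$ shows that there are five of them. Thus $|J|=5$ if $n=2$, while $|J|=4$ for the first kind and $|J|=7-n$ for the second.

Consider two different special decompositions, of the same kind if $n\geq3$. Since $(a,a')\geq0$, we have $-|J\triangle J'|/2=q(a-a')\leq-4$, that is
\begin{equation}\label{eq:eight}
|J\triangle J'|\geq8.
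\end{equation}
In particular, for $n\geq4$ there is at most one decomposition of the second kind. Let $t_i$ be the number of special decompositions with $i\in J$.

\begin{lem}\label{lem:count}
If $n\geq3$, at most one decomposition of each kind has $i\in J$, so $t_i\leq2$. If $n=2$ and there is no even set with $16$ elements, then $t_i\leq3$.
\end{lem}

\proof The first assertion follows from \eqref{eq:eight} and $|J|\leq4$. If $n=2$, then \eqref{eq:eight} shows that two sets $J$ containing $i$ meet only in $i$. Adding four of the equations \eqref{eq:special} would give an even set with $16$ elements. \endproof

\begin{prop}\label{prop:nodes}
The hypothesis of Proposition \ref{prop:nori} on the subvarieties $Z$ holds, and $\rho\leq t_i/4$.
\end{prop}

\proof Let $Z$ be as in Proposition \ref{prop:sing}. The condition $\theta(a)\notin\Z$ means that $i\in J$. The $\Ext$-quiver is a star, with a space $V\simeq\C^2$ at the centre and five legs of dimension one. Loops at the legs only contribute a factor $\C^{2n-4}$, which we omit. This is the hyperpolygon quiver studied in \cite{BCRSW}; we compute its quotient for the non-generic parameter $\theta$.

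Let $\cS$ be the fifth leg. Then $\theta$ is $1$ on that leg, $0$ on the others, and $-1/2$ at the centre. A representation consists of $q_j\in V$ and $p_j\in V^*$, with $p_j(q_j)=0$ and $\sum q_jp_j=0$. It is semistable if and only if $p_5\neq0$ and some $q_jp_j$ does not preserve $\ker p_5$. It is stable if moreover $q_jp_j\neq0$ for all $j\leq4$.

Identify $\mathfrak{sl}(V)$ with $Sym^2V$, and write $q_jp_j=(x_j,z_j)^2$ for $j\leq4$, where $(x_j,z_j)\in V$ is defined up to sign. Normalize $p_5$ so that $q_5p_5=t\,(1,0)^2$. With the standard product on $\C^4$, the equations become
$$z\cdot z=0,\qquad x\cdot z=0,\qquad t=-x\cdot x,$$
and semistability means $z\neq0$. The remaining group acts by $(x,z)\mapsto(\lambda x+\lambda'z,\lambda^{-1}z)$, and by the group $\Gamma=\{\pm1\}^4/\pm1$ of sign changes. The quotient is therefore $T^*Q/\Gamma$, where $Q\subset\PP^3$ is the smooth quadric $z\cdot z=0$. The group $\Gamma$ acts freely on the stable locus.

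A stable representation fails to be simple exactly when $t=0$. So $E_i$ is given by $x\cdot x=0$. This is a non-degenerate quadratic form on the fibres $z^\perp/z$ of $T^*Q$, with values in $\mathcal O_Q(-2)$. Hence, on the stable locus, $E_i$ is singular exactly along the zero section. There it has two smooth transversal branches, corresponding to the two rulings of $Q$. Thus $Z$ is of type (c). Moreover $b=-E_i/2$ is a pull-back by $g$, so its square on a general fibre of $Z\to f(Z)$ is $\mathcal O_Q(1)^2/|\Gamma|=1/4$.

The polystable objects of type \eqref{eq:special} form an irreducible family, so each decomposition gives at most one $Z$. If $n=2$, then $f(Z)$ is a point. Otherwise let $\sigma$ be generic near $\sigma_0$. Taking direct sums defines a birational morphism onto $f(Z)$ from $M_\sigma(v-w)$ for the first kind, and from $Sym^{n-2}M_\sigma(w)$ for the second. The class used is primitive, because it has product $1$ with $a$. By additivity of determinant line bundles, $h$ pulls back to the class induced by its image under the Mukai isometry. In both cases the Fujiki relation gives $\int_{f(Z)}h^{2n-4}=(2n-5)!!\,q(h)^{n-2}$. So $Z$ contributes $1/4$ to $\rho$. \endproof

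\section{Quasi-\'etale covers and the proof of Theorem \ref{thm:main}}\label{sec:covers}

We first determine the structure of $G$, and then compare it with the decomposition theorem. We say that $(*)$ holds if there is no even set with one element and, when $n=2$, none with $16$ elements.

\begin{prop}\label{prop:nilp}
If $(*)$ holds, every $G_I$ is finite and nilpotent.
\end{prop}

\proof We first show, by induction on $|I|$, that $G_I$ is a finite $2$-group when the $E_j$, $j\in I$, are pairwise orthogonal. If none of them is a root, this follows from Lemma \ref{lem:roots}(2) and Proposition \ref{prop:uhl}.

Otherwise let $E_i$ be a root. By Proposition \ref{prop:sing}, $E_i$ is smooth over a general point of $f(E_i)$. As $i$ is isolated in the diagram, the transversal singularity there is $A_1$, so $\gamma_i^2=1$. Lemma \ref{lem:count} and Proposition \ref{prop:nodes} give $\rho\leq3/4$. By Proposition \ref{prop:nori}, $\gamma_i$ has at most four conjugates, and they commute. So the kernel of $G_I\to G_{I\setminus\{i\}}$ is a finite $2$-group.

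If the diagram of $I$ has an edge, Corollary \ref{cor:good} gives a central meridian $\gamma_i$. Then $G_I$ is a central extension of $G_{I\setminus\{i\}}$ by a finite cyclic group, and we conclude by induction again. \endproof

\begin{prop}\label{prop:ab}
Suppose that $(*)$ holds. If $n\geq4$, or if $n=3$ and all the $E_j$ are roots, then $G$ is abelian.
\end{prop}

\proof Otherwise $G$ has a non-abelian quotient $H$ whose commutator subgroup is central. Let $I$ be the set of $j$ such that $\gamma_j$ is not central in $H$. The quotient of $H$ by its centre is generated by these meridians and is not cyclic. So $|I|\geq2$, and $I$ contains a root.

For every root $E_i$ with $i\in I$, the map $[\gamma_i,\cdot]:G\to[H,H]$ is a non-trivial homomorphism. It factors through $G_I$ and kills $D_i$. Hence $D_i\neq G_I$. By Corollary \ref{cor:good}, the $E_j$ with $j\in I$ are pairwise orthogonal. By Propositions \ref{prop:nori} and \ref{prop:nodes}, $t_i\geq2$ for every root in $I$. This requires an Uhlenbeck divisor, which settles the case $n=3$.

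Let $n\geq4$. By Lemma \ref{lem:count}, every root in $I$ occurs in a decomposition of each kind. A decomposition of the first kind involves four roots. But there is only one decomposition of the second kind, and it involves $7-n\leq3$ roots. This is a contradiction. \endproof

\begin{lem}\label{lem:double}
Let $n=2$, and assume that there is no Hilbert--Chow divisor. Let $J$ be an even set, and $X_J\to X$ the corresponding quasi-\'etale double cover. Then $\chi(\mathcal O_{X_J})=4$ if and only if $|J|=16$.
\end{lem}

\proof Write $\sum_{j\in J}E_j=2L$. The diagram of $J$ is a forest in which every vertex has even valency, so it has no edges. Thus $q(L)=-|J|/2$, and $|J|\neq4$ by Lemma \ref{lem:roots}(1).

The number $\chi(\mathcal O)$ is a birational invariant of varieties with rational singularities. So we may replace $f$ by the contraction attached to $I=J$. Since $(-L,E_j)>0$ for $j\in J$, we may choose the model $M$ so that $-L$ is $f$-nef. The higher direct images of $\mathcal O(-L)$ then vanish by the Kawamata--Viehweg theorem. The direct image of $\mathcal O_{X_J}$ is $\mathcal O_X\oplus f_*\mathcal O(-L)$, so Riemann--Roch on $M$ gives
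$$\chi(\mathcal O_{X_J})=3+\binom{q(L)/2+3}{2}=3+\frac{(|J|-8)(|J|-12)}{32}.$$
This equals $4$ exactly for $|J|\in\{4,16\}$. \endproof

\begin{proof}[Proof of Theorem \ref{thm:main}, points (1)--(3)]
An irreducible symplectic fourfold and all its quasi-\'etale covers have $\chi(\mathcal O)=3$. So Proposition \ref{prop:HC} and Lemma \ref{lem:double} show that $X$ is not irreducible if $(*)$ fails. Proposition \ref{prop:HC} also gives the assertion on symmetric products.

Assume $(*)$. As $G$ is finite, there is a quasi-\'etale $G$-cover $Y\to X$ with $Y^s$ simply connected. By the decomposition theorem \cite{HP}, $Y=Y_1\times\cdots\times Y_k$ with each $Y_l$ irreducible symplectic. Every quasi-\'etale cover of $X$ is dominated by $Y$, so $X$ is irreducible if $k=1$.

Suppose $k\geq2$. Up to scalars, the symplectic forms of the factors are the non-zero reflexive $2$-forms on $Y$ whose kernel is maximal for inclusion. So $G$ permutes the factors, and it does so transitively because $X$ is primitive. The group $G$ is generated by conjugates of meridians, and each of these fixes pointwise a subvariety of codimension $2$ in $Y$. Such an element either preserves every factor, or exchanges two factors of dimension two and preserves the others. Hence $k=n$, and $G$ surjects onto $\mathfrak S_n$.

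Since $G$ is nilpotent, $n=2$. The kernel of $G\to\mathfrak S_2$ preserves the symplectic forms of both factors, so it defines a double cover of $X$ with $\chi(\mathcal O)=4$. By Lemma \ref{lem:double} this contradicts $(*)$. Point (1) is proved.

Point (3) now follows from Propositions \ref{prop:nilp} and \ref{prop:ab} and from \eqref{eq:H1}. If $X$ is simple, then $B$ is primitive by \eqref{eq:H1}. Conversely, if $B$ is primitive there is no even set, so $G$ is nilpotent. It is also perfect by \eqref{eq:H1}, hence trivial. This is point (2).
\end{proof}

\section{Non-abelian examples in dimensions four and six}\label{sec:ex}

We now prove point (4) of Theorem \ref{thm:main}. The proof of Proposition \ref{prop:ab} suggests starting from an orthogonal configuration with $t_i=2$ for every root. Such a configuration carries a commutator pairing, and we remove the obstruction to realizing it by contracting a few more divisors.

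\subsection{The configurations}

For $n=2$, let $S_0$ be the K3 double cover of $\PP^2$ branched along six very general lines, and let $v$ be the pull-back of a line. For $n=3$, let $S_0$ be the K3 double cover of $\PP^1\times\PP^1$ branched along four very general lines of each ruling. In this case let $w,w'$ be the pull-backs of the rulings, $v=w+w'$ and $\delta=w-w'$.

Put $L=NS(S_0)\subset H^2(S_0,\Z)\oplus U=\widetilde\Lambda$. The roots in $L\cap v^\perp$ are, up to sign, the $15$ or $16$ curves $s_j$ over the nodes of the branch curve. There is no isotropic class of degree $1$ on $v$, since $|v|$ is base point free. The rational curve $a$ over each branch line satisfies an equation \eqref{eq:special}, in which $J$ is the set of nodes on that line. The transcendental lattices of these surfaces are classical: see \cite{MSY} for the first, while the second is the Kummer surface of a product of elliptic curves. They give $T:=L^\perp=U\oplus T_0$, where
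$$T_0=U(2)^{\oplus2}\oplus\langle-2\rangle^{\oplus2}\quad(n=2),\qquad T_0=U(2)^{\oplus2}\quad(n=3).$$

Let $e,e'$ be a standard basis of $U$, and let $\alpha_1,\alpha_2$ generate the summands $\langle-2\rangle$. Put
$$r_1=e-e',\qquad r_2=e'+\alpha_1,\qquad r_3=-e-e'-\alpha_1+\alpha_2.$$
Let $R=\langle r_1,r_2,r_3\rangle\simeq A_3$ if $n=2$, and $R=\Z r_1$ if $n=3$. Let $L'$ be the saturation of $L\oplus R$.

For $n=3$ we have $L'=L\oplus R$. For $n=2$, an element of $L'$ outside $L\oplus R$ has the form $l+t$, with $l\in L^\vee$ and $t\in\frac12(r_1+r_3)+R$. Here $q(t)$ is odd and negative. If $(l,v)=0$, then $l$ is a non-zero half-integral combination of the $s_j$, with an even number of non-integral coefficients on each line. So $q(l)\leq-3/2$, and there are at most $12$ non-integral coefficients.

It follows, for both values of $n$, that the only roots in $L'\cap v^\perp$ are the $\pm s_j$ and those of $R$. For $n=2$ it also follows that no $16$ of the classes $s_j,r_k$ have even sum. Finally, $(l,v)=1$ implies $q(l)\leq1/2$, so $L'$ contains no isotropic class of degree $1$ on $v$.

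Take $h'\in L'^\perp$ with $q(h')>0$. By the surjectivity of the period map there is a manifold $M$ whose algebraic Mukai lattice is the saturation of $L'\oplus\Z h'$. After reflections and a change of model, $h'$ is nef. It defines a contraction $X'$ whose exceptional divisors are the $s_j$, the basis of $R$, and $\delta$ if $n=3$. By Theorem \ref{thm:main}(1), $X'$ is irreducible symplectic.

\subsection{The commutator pairing}

\begin{prop}
The group $\pi_1(X'^s)$ is not abelian.
\end{prop}

\proof Let $I$ consist of the exceptional divisors lying in $L$, and let $f:M\to X$ be the corresponding contraction, as in Section \ref{sec:sing}. The class $\xi$ is ample on $S_0$, so the effective classes of $\sA$ are the classes of effective divisors on $S_0$. Hence each branch line gives a special decomposition, and we call the corresponding locus in $X$ a special stratum. Five divisors lie over it: those of the nodes on the line, and $\delta$ if $n=3$.

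For $i\in I$, let $J_i$ be the set of $j\neq i$ such that $E_i$ and $E_j$ lie over a common special stratum. Adding the equations \eqref{eq:special} of the strata in $f(E_i)$ shows that $J_i$ is an even set. Let $\chi_i:G_I\to\{\pm1\}$ be its character. We have $\chi_i(\gamma_j)=\chi_j(\gamma_i)$ and $\chi_i(\gamma_i)=1$. So these characters define a non-trivial alternating pairing on the finite group $H_1(M\setminus E_I,\Z)$. It is the commutator pairing of a central extension by $\C^*$. Let $\beta\in H^2(M\setminus E_I,\C^*)$ be the pull-back of the class of this extension.

It suffices to show that $\beta$ is trivial on the complement of all the exceptional divisors of $X'$. Indeed, $\pi_1(X'^s)$ then maps to the extension, lifting a surjection onto $H_1(M\setminus E_I,\Z)$, and its image is not abelian.

\textbf{Step 1: $\beta$ extends to $M$.} In the Gysin sequence, the residue of $\beta$ along $E_i$ is the restriction of $\chi_i$ to $E_i\setminus\Sing(E_I)$. We show that it is trivial. The double cover of $X$ defined by $\chi_i$ is \'etale outside $f(E_{J_i})$, since $f$ has simply connected fibres \cite{Tak}. The variety $f(E_i)$ is the birational image of a simply connected symplectic manifold $W$. For $\sigma$ generic near $\sigma_0$, this is $M_\sigma(v-E_i)$ if $E_i$ is a root, and $M_\sigma(w)\times M_\sigma(w')$ if $E_i=\delta$.

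If an object has negative product with a simple object, then the latter is one of its factors. Repeated use of this shows that $f(E_i)\cap f(E_{J_i})$ lies in the closures of the special strata. Namely, subtract from $v$ two roots lying over the same line, or subtract one root from $w$ or $w'$. The remainder has product $-1$ with the relevant $a$. After removing $a$ it has product $-1$ with each remaining root of that line, and after removing those it has negative product with $a$ again.

Near a general point of a special stratum we use the model of Proposition \ref{prop:nodes}, with $E_i$ as the fifth leg. The cover branched along the other four legs is the quotient of $T^*Q$ by the even sign changes. The odd sign changes exchange the rulings of $Q$, hence the two components of $\{x\cdot x=0\}$. So the cover splits locally over $E_i$.

The remaining points of the closures of the special strata are finite in number, and occur only for $n=3$. By semismallness their preimage in $W$ has codimension at least $2$. The cover therefore induces an \'etale cover of $W$, which is trivial. So all the residues vanish.

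\textbf{Step 2: the values of $\beta$.} Choose an extension $\beta:H_2(M,\Z)\to\C^*$. We have $H_2(M,\Z)=\widetilde\Lambda/\Z v$, and the subgroup orthogonal to $B_I$ is $T$: if $y\perp B_I$, then $y-(y,a)v\in T$. The restriction of $\beta$ to $T$ does not depend on the extension.

Since $b_2(X)>4$, a monodromy operator of $M$ which is the identity on $N$ is induced by parallel transport in locally trivial families of contractions \cite[Corollary 5.16]{BL}. It is thus induced by a homeomorphism preserving each $E_j$, $j\in I$, and it preserves $\beta|_T$. Apply this to the reflection in the root $e-(1+q(z)/2)e'+z$, where $z\in T_0$. This root has product $1$ with $e'$, so $\beta$ is trivial on it. Hence $\beta(e)=\beta(e')=:\epsilon$ and $\beta(z)=\epsilon^{q(z)/2}$. Additivity on a summand $U(2)$ gives $\epsilon^2=1$. Therefore
$$\beta(xe+ye'+z)=\epsilon^{x+y+q(z)/2}.$$

\textbf{Step 3: conclusion.} Modulo $2$, the exponent is the product with $r_1$ if $n=3$. If $n=2$, it is the product with
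$$e-e'+\tfrac12(\alpha_1+\alpha_2)=\tfrac12(3r_1+2r_2+r_3).$$
So $\beta$ is trivial on $T\cap R^\perp$. This subgroup contains the class of every $2$-cycle that avoids the exceptional divisors of $X'$, and the proposition follows. \endproof

\section{Hilbert schemes of points}\label{sec:hilb}

\begin{proof}[Proof of Theorem \ref{thm:hilb}]
Let $S\to\Sigma$ be the minimal resolution, with exceptional curves $C_1,\ldots,C_r$. By \cite[Proposition 7.6]{GPP}, $Hilb^n(\Sigma)$ is a contraction of an irreducible symplectic manifold birational to $Hilb^n(S)$.

Both Hilbert schemes contain $Hilb^n(\Sigma^s)$. Its complement in $Hilb^n(S)$ is the union of the prime divisors $E_j$ of subschemes meeting $C_j$. Each $E_j$ is exceptional, since its general point maps to a singular point of $\Sigma$ together with $n-1$ distinct smooth points.

The class of $E_j$ is the image of $C_j$ under the primitive isometric embedding $H^2(S,\Z)\subset H^2(Hilb^n(S),\Z)$. So all the $E_j$ are roots, and $\overline B/B$ is the same for $\Sigma$ and for $Hilb^n(\Sigma)$. For $n\geq3$, both assertions now follow from Theorem \ref{thm:main} and from \eqref{eq:H1}, which also holds for $\Sigma$.

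For $n=2$ the fundamental group is computed in \cite[Proposition 7.10]{GPP}. By Theorem \ref{thm:main}, irreducibility fails exactly when $16$ of the curves $C_j$ form an even set. These curves are then disjoint, so by \cite{Nik} contracting them gives $A/\pm1$ for an abelian surface $A$. This quotient has no curve of negative self-intersection, so it equals $\Sigma$. Conversely, the $16$ exceptional curves of $A/\pm1$ form an even set.
\end{proof}

\end{document}
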